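# Bourgain's projection theorem without additive combinatorics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bourgain's discretised projection theorem in its full form, with weak non-concentration and arbitrary dense subsets. It uses no sum-product theorem, no sumset inequality and no Balog–Szemerédi–Gowers theorem. We first prove Fourier decay for multiplicative convolutions of Frostman measures directly, by iterating a norm bound for $2\times2$ matrices. The projection theorem then follows from Hölder's inequality and Plancherel's theorem.

## 1. Introduction

Write $|\cdot|$ for Lebesgue (outer) measure and $|\cdot|_\delta$ for the $\delta$-covering number. For $\theta\in S^1$ and $z\in\mathbb R^2$, put $\pi_\theta z=\theta\cdot z$.

**Theorem 1 (Bourgain's projection theorem).** *For every $\kappa>0$ there is $c_0>0$ with the following property. Let $0<\alpha<2$ and $\beta>0$, put $\varepsilon=c_0(2-\alpha)\min(\beta,1)$, and let $0<\delta<\delta_0(\alpha,\beta,\kappa)$. Let $\mu$ be a probability measure on $S^1$ and $E\subset\mathbb R^2$ a Borel set with $0<|E|\le\delta^{2-\alpha}$. Suppose that*
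$$\mu(B(\theta,r))\le\delta^{-\varepsilon}r^\kappa\qquad(\theta\in\operatorname{spt}\mu,\ r>0),$$
$$|E\cap B(z,r)|\le\delta^{-\varepsilon}r^\beta|E|\qquad(z\in E,\ r\ge\delta).$$
*Then there is $\Theta\subset\operatorname{spt}\mu$ with $\mu(\Theta)>1-\delta^\varepsilon$ such that*
$$|\pi_\theta G|\ge\delta^{-2\varepsilon}|E|^{1/2}\quad\text{for all }\theta\in\Theta\text{ and all }G\subset E\text{ with }|G|\ge\delta^\varepsilon|E|.$$

If $E$ is a finite union of $\delta$-balls, then $|E|_\delta=O(\delta^{-2}|E|)$. Since $|\pi_\theta G|_\delta\ge|\pi_\theta G|/(2\delta)$, the conclusion gives, for small $\delta$,
$$|\pi_\theta G|_\delta>\delta^{-\varepsilon}|E|_\delta^{1/2}.$$
This is [OSW, Theorem 1.3], with $\eta=\varepsilon$.

### Previous proofs

The theorem is due to Bourgain [B10], building on [B03]; see [L] for a guide. The formulation follows He [H]. Guth, Katz and Zahl [GKZ] gave a short proof of the related discretised sum-product theorem. Sharp projection estimates are now known [OS, RW], but those papers rely on Bourgain's theorem.

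To my knowledge, the simplest previous proof is that of O'Regan, Shmerkin and Wang [OSW]. It has three stages.

1. An expansion theorem is proved using Marstrand's theorem and an elimination argument inspired by Edgar and Miller [EM].
2. A lower bound for $|A+xA|$ follows from the Ruzsa and Plünnecke–Ruzsa inequalities and a rescaling argument.
3. The projection theorem follows from Kaufman's theorem, the Balog–Szemerédi–Gowers theorem and an exhaustion argument.

O'Regan's extension to division algebras [O1] uses the same additive-combinatorial tools.

### What is new

The contribution of this paper is the proof. It passes through the following form of another theorem from [B10].

Fix $\kappa>0$. For $K\ge1$, a *$K$-measure* is a positive Borel measure $\nu$ on $[-K,K]$, of total mass at most $1$, such that $\nu(J)\le K|J|^\kappa$ for every interval $J$.

**Theorem 2 (Fourier decay).** *There are $n\ge2$ and $s>0$, depending only on $\kappa$, such that for every $K$-measure $\nu$ the function*
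$$F(\zeta)=\int e^{i\zeta x_1\cdots x_n}\,d\nu(x_1)\cdots d\nu(x_n)$$
*satisfies $|F(\zeta)|\lesssim_\kappa K^2|\zeta|^{-s}$ for all real $\zeta\ne0$.*

The proofs of Theorem 2 in [B10, OdSS] rest on discretised sum-product or projection theorems. We reverse this order. Section 2 proves Theorem 2 from scratch, and Section 3 deduces Theorem 1 by an $L^2$ computation that handles all dense subsets at once.

None of the three stages above is needed, and nothing is quoted beyond basic measure theory, Hölder's and Jensen's inequalities, Plancherel's theorem and Fourier inversion. The other two theorems of [OSW] follow in a few lines (Section 4). We do not try to obtain good values of $n$, $s$ or $c_0$.

Several ingredients are borrowed.

- The pigeonholing in Lemma 3 comes from Bourgain [B03, B10], as do the ideas of shifting branching scales by multiplication and of using three directions.
- The two-factor case of Lemma 4 is a version of Dolgopyat's method as used by Dyatlov and Jin [DJ], arranged here like the fast Fourier transform [CT].
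- Lemma 5 uses the classical proof of the local limit theorem [F, §XV.5].
- Estimate (6) is Kaufman's energy computation [K].

O'Regan [O2] has used Fourier decay, as a quoted result, to prove an asymmetric ring theorem.

**Conventions.** Decreasing $\kappa$ weakens the hypotheses of both theorems. We therefore assume that $\kappa=2/q$ for an integer $q\ge2$, and we set
$$M=8^{q^2}.$$
Constants in $\lesssim$ and $O(\cdot)$ depend only on $\kappa$ unless indicated otherwise.

## 2. Fourier decay

Let $S\subset\mathbb Z$ be finite. An *$S$-tree* is a map $x:\{0,1\}^S\to\mathbb R$ such that
$$M^{-j-1}\le|x(\omega)-x(\omega')|\le M^{-j}$$
whenever $j$ is the least index with $\omega_j\ne\omega'_j$. We call the elements of $S$ *levels*, and regard $x$ as a random variable determined by independent fair bits. Fixing the bits outside a subset $R\subset S$ leaves an $R$-tree.

We will replace each copy of $\nu$ by a tree (Lemma 3). A product of trees has cancellation at frequency $M^L$ if their levels add up to $L$ in many ways (Lemma 4). With enough trees, this happens near the frequency we need (Lemma 5).

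Throughout this section, $h$ is a positive integer and $\ell=qh$. Call $S\subset\{0,\dots,\ell-1\}$ *rich* if it has at least $h/q$ elements in each of $[0,h)$ and $[h,\ell)$.

**Lemma 3.** *If $\nu$ is a $K$-measure and $\nu(X)\ge4K^22^{-\ell}$, then for some rich $S$ there is an $S$-tree with values in $X$.*

*Proof.* A *$j$-cell* is an interval $[aM^{-j},(a+1)M^{-j})$ with $a\in\mathbb Z$. Its *children* are the $M$ $(j+1)$-cells that it contains.

Restrict $X$ to one $0$-cell, losing a factor of at most $4K$ in measure. Next fix the parities of the first $\ell$ base-$M$ digits of the fractional part, losing at most $2^\ell$.

Now, for $j=\ell-1,\dots,0$ in turn, call a $j$-cell *split* if at least two of its children meet the current set. Keep either the part of the set in the split $j$-cells or the part in the other $j$-cells, whichever has more mass. In the first case, put $j$ in $S$. Each step removes whole $j$-cells, so it does not alter the surviving cells of finer levels.

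The final set $X'$ has $\nu(X')\ge K8^{-\ell}=KM^{-h/q}$. For $j\le\ell$, it meets at most $M^{\#(S\cap[0,j))}$ of the $j$-cells, and each has mass at most $KM^{-2j/q}$. Hence
$$\#(S\cap[0,j))\ge(2j-h)/q.$$
Taking $j=h$ gives at least $h/q$ elements of $S$ in $[0,h)$. Taking $j=\ell$ gives at least $h-h/q\ge h/q$ elements in $[h,\ell)$. So $S$ is rich.

Finally, descend through the cells meeting $X'$. In each such $j$-cell with $j\in S$, fix two children meeting $X'$, and let the bit $\omega_j$ choose between them. Their digits have the same parity, so they are at distance at least $M^{-j-1}$. Choosing a point of $X'$ in each $\ell$-cell reached gives an $S$-tree. ∎

**Lemma 4.** *For $n\ge2$ and $Q\ge1$ there is $c=c(n,Q,M)>0$ with the following property. Let $x_1,\dots,x_n$ be independent trees with level sets $S_1,\dots,S_n\subset\{0,\dots,\ell-1\}$. Suppose that the equation*
$$j_1+\dots+j_n=L,\qquad j_k\in S_k,\tag{1}$$
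*has at least $m\ell^{n-2}$ solutions, where $m>0$. If $1/Q\le|\zeta|M^{-L}\le1$, then*
$$|\mathbb E\,e^{i\zeta x_1\cdots x_n}|\le2e^{-cm}.$$

*Proof.* **Two factors.** Call the trees $x$ and $y$. Put $\tau=1/(64Q^2M^4)$, and fix an integer $d\ge1$ with $M^{-d}\le\tau$. Choose $j_1<\dots<j_k$ in $S_1\cap(L-S_2)$, with gaps at least $d$ and with $k\ge m/d$.

Let $u_r$ be the bit of $x$ at level $j_r$, and let $v_r$ be the bit of $y$ at level $L-j_r$. Thus $u_1$ and $v_k$ are the coarsest of these bits. It suffices to prove the bound with all other bits fixed. Write
$$x_{[r]}=x(u_1,\dots,u_r,0,\dots,0),\qquad y_{[r]}=y(0,\dots,0,v_r,\dots,v_k),$$
and let $\Delta_r=x_{[r]}-x_{[r-1]}$. Then
$$\zeta xy=\Phi+\zeta x_{[0]}y+\sum_{r=1}^k\zeta\Delta_r\,(y-y_{[r]}),\qquad\text{where }\Phi=\sum_{r=1}^k\zeta\Delta_r\,y_{[r]}.\tag{2}$$

We first show that
$$|\mathbb E\,f(u)g(v)e^{i\Phi}|\le e^{-2\tau k}\qquad\text{whenever }|f|,|g|\le1.\tag{3}$$
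Set $f_k=f$. For $r=k,\dots,1$, define
$$f_{r-1}(u_1,\dots,u_{r-1},v_r,\dots,v_k)=\mathbb E_{u_r}\Big[e^{i\zeta\Delta_ry_{[r]}}f_r(u_1,\dots,u_r,v_{r+1},\dots,v_k)\Big].$$
The phase $\zeta\Delta_ry_{[r]}$ depends only on $u_1,\dots,u_r,v_r,\dots,v_k$. So this is well defined, and $f_0(v)=\mathbb E_u[f(u)e^{i\Phi}]$.

The $r$th step trades the bit $u_r$ for the bit $v_r$. With the other $k-1$ bits fixed, it acts by a matrix
$$P=\frac12\begin{pmatrix}1&e^{ia}\\1&e^{ib}\end{pmatrix},\qquad\frac1{QM^2}\le|a-b|\le1.$$
Indeed, $\Delta_r=0$ when $u_r=0$, and $M^{-j_r-1}\le|\Delta_r|\le M^{-j_r}$ when $u_r=1$. Changing $v_r$ moves $y_{[r]}$ by between $M^{j_r-L-1}$ and $M^{j_r-L}$.

The eigenvalues of $PP^*$ are $\frac12\big(1\pm\cos\frac{a-b}2\big)$, so
$$\|P\|=\cos\frac{a-b}4\le e^{-(a-b)^2/32}\le e^{-2\tau}.$$
Thus $\|f_{r-1}\|_2\le e^{-2\tau}\|f_r\|_2$ for the uniform probability measure on $k$ bits. Iterating and applying Cauchy–Schwarz proves (3).

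Now consider the other terms of (2). The term $\zeta x_{[0]}y$ depends only on $v$. The factor $\Delta_r$ depends only on $u$, and $y-y_{[r]}$ depends only on $v$. We have $y=y_{[1]}$, and for $r\ge2$,
$$|\zeta|\,\|\Delta_r\|_\infty\|y-y_{[r]}\|_\infty\le M^L\,M^{-j_r}\,M^{j_{r-1}-L}\le\tau.$$
Expanding each $e^{i\zeta\Delta_r(y-y_{[r]})}$ in its power series therefore gives
$$e^{i\zeta xy}=\sum_p c_p\,f^{(p)}(u)\,g^{(p)}(v)\,e^{i\Phi},\qquad|f^{(p)}|,|g^{(p)}|\le1,\qquad\sum_p|c_p|\le e^{\tau k}.$$
By (3), $|\mathbb E\,e^{i\zeta xy}|\le e^{-\tau k}\le e^{-\tau m/d}$.

**More factors.** Let $n\ge3$ and use induction. Let $R$ be the set of $j\in S_n$ for which (1) has at least $m\ell^{n-3}/2$ solutions with $j_n=j$. The other values of $j$ account for at most $m\ell^{n-2}/2$ solutions in total, and each $j$ accounts for at most $\ell^{n-2}$. Hence $\#R\ge m/2$.

Fixing the other bits, we may assume that $x_n$ is an $R$-tree. Let $x_n'$ be an independent copy. By Cauchy–Schwarz,
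$$|\mathbb E\,e^{i\zeta x_1\cdots x_n}|^2\le\mathbb E\,e^{i\zeta'x_1\cdots x_{n-1}},\qquad\zeta'=\zeta(x_n-x_n').$$
We have $x_n=x_n'$ with probability at most $2^{-m/2}$. Otherwise,
$$1/(QM)\le|\zeta'|M^{-(L-j)}\le1$$
for some $j\in R$, and the case $n-1$ applies with $QM$, $L-j$, $m/2$ in place of $Q$, $L$, $m$. With $c'=c(n-1,QM,M)$, we obtain
$$|\mathbb E\,e^{i\zeta x_1\cdots x_n}|^2\le2^{-m/2}+2e^{-c'm/2}.$$
Take $c=\min(c',\log2)/4$. ∎

**Lemma 5.** *There are $n\ge2$ and $\gamma>0$, depending only on $q$, with the following property. If $S_1,\dots,S_n$ are rich, then (1) has at least $\gamma\ell^{n-1}$ solutions for some integer $L\in[nh-n,nh]$.*

*Proof.* The set $U_k=S_k+[0,1)$ has measure at least $h/q$ on each side of $h$. A suitable mixture of the uniform distributions on these two parts has mean $h$ and density at most $(q/h)1_{U_k}$. Let $Z_1,\dots,Z_n$ be independent with these laws, and put $Y_k=Z_k/h-1$. Then $\mathbb EY_k=0$, $|Y_k|\le q$, and $Y_k$ has density at most $q$.

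Let $\varphi_k(t)=\mathbb Ee^{itY_k}$ and $\varphi=\varphi_1\cdots\varphi_n$. By Plancherel, $\int|\varphi_1\varphi_2|\le2\pi q$. Hence $\sum Y_k$ has a continuous density $p$, with $2\pi p(0)=\int\operatorname{Re}\varphi$. We show that $p(0)\gtrsim n^{-1/2}$ for large $n$, with constants independent of $n$.

*Small $t$.* Taylor's theorem gives $\operatorname{Re}\varphi_k(t)\ge1-q^2t^2/2$ and $|\operatorname{Im}\varphi_k(t)|\le q^3|t|^3$. For $|t|\le n^{-2/5}$, the argument of $\varphi(t)$ is therefore $O(n^{-1/5})$, so $\operatorname{Re}\varphi(t)\ge|\varphi(t)|/2$. Also $|\varphi(t)|\gtrsim1$ for $|t|\le n^{-1/2}$. Thus the range $|t|\le n^{-2/5}$ contributes $\gtrsim n^{-1/2}$.

*Other $t$.* Write $|\varphi_k(t)|=\mathbb E\cos(tY_k-\vartheta)$ for a suitable $\vartheta$. For $0<w\le1$, the points $y\in[-q,q]$ with $\operatorname{dist}(ty-\vartheta,2\pi\mathbb Z)<w$ lie in $O(1+|t|)$ intervals of length $2w/|t|$. If $w$ is a small constant multiple of $\min(1,|t|)$, then $Y_k$ avoids these intervals with probability at least $1/2$. Hence
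$$|\varphi_k(t)|\le e^{-b\min(1,t^2)}$$
for some $b=b(q)>0$. Applying this to $\varphi_3,\dots,\varphi_n$ gives
$$\int_{|t|>n^{-2/5}}|\varphi|\le2\pi q\,e^{-b(n-2)n^{-4/5}}=o(n^{-1/2}).$$

We can now fix $n=n(q)$ so that $p(0)\gtrsim1$. Evaluating the density of $\sum Z_k$ at $nh$ gives
$$\frac{p(0)}h\le\Big(\frac qh\Big)^n(1_{U_1}*\dots*1_{U_n})(nh).$$
The $n$-fold convolution of $1_{[0,1)}$ is at most $1_{[0,n]}$. So $\gtrsim h^{n-1}$ tuples in $S_1\times\dots\times S_n$ have sum in $[nh-n,nh]$. Let $L$ be the most frequent of these sums. ∎

**Proof of Theorem 2.** Take $n$ and $\gamma$ from Lemma 5. We may assume that $|\zeta|\ge1$. Choose $h\ge1$ with
$$M^{nh-2n}<|\zeta|\le M^{nh-n}.$$
Put $\lambda=|F(\zeta)|$. Since $|\zeta|\le M^{n\ell}$, it suffices to prove $\lambda\lesssim K^2e^{-c_1\ell}$ for some $c_1=c_1(\kappa)>0$. We may therefore assume that $2^{-n}\lambda\ge4K^22^{-\ell}$.

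For a suitable $\vartheta$,
$$\int\cos(\zeta x_1\cdots x_n-\vartheta)\,d\nu(x_1)\cdots d\nu(x_n)=\lambda.$$
Let $\psi(x_1)$ be the integral over the other variables. Since $\psi\le1$ and $\nu$ has mass at most $1$, the set $\{\psi\ge\lambda/2\}$ has $\nu$-measure at least $\lambda/2$. Lemma 3 gives a tree in this set with a rich level set. Replacing the first copy of $\nu$ by the law of this tree leaves an integral of at least $\lambda/2$.

Repeat this for $x_2,\dots,x_n$. At step $k$, the set used has measure at least $2^{-k}\lambda$, so Lemma 3 applies. We obtain independent trees with rich level sets such that
$$2^{-n}\lambda\le|\mathbb E\,e^{i\zeta x_1\cdots x_n}|.$$
With $L$ from Lemma 5, Lemma 4 applies with $Q=M^{2n}$ and $m=\gamma\ell$. It bounds the right side by $2e^{-c\gamma\ell}$. ∎

## 3. Projections

Fix $n$ and $s$ from Theorem 2. Since $|F|\le1$, we may decrease $s$ so that $s\le\kappa/2\le1/2$. Write $\widehat f(\xi)=\int f(t)e^{-it\xi}dt$. For a Borel set $X$ in $\mathbb R$ or $\mathbb R^2$, put
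$$I_s(X)=\iint_{X\times X}|z-z'|^{-s}\,dz\,dz'.$$

The next lemma passes from the $n$ factors of Theorem 2 to a single factor.

**Lemma 6.** *Let $K\ge2$, let $\nu$ be a $K$-measure vanishing on $(-1/K,1/K)$, and let $A,B\subset\mathbb R$ be Borel sets of measure at most $K$. Put*
$$W(x)=\int\big|\widehat{1_A}(\xi)\,\widehat{1_B}(x\xi)\big|^2d\xi.$$
*Then $\int W\,d\nu\le K^{O(1)}I_s(B)^{1/(2n)}$.*

*Proof.* The functions $f=|\widehat{1_A}|^2$ and $g=|\widehat{1_B}|^2$ are bounded by $K^2$ and have integral at most $2\pi K$. The operator
$$Tu(\xi)=\int u(x\xi)\,d\nu(x)$$
has norm at most $K$ on $L^1$, $L^2$ and $L^\infty$. We have
$$\int W\,d\nu=\langle f,Tg\rangle\le K^{O(1)}\|Tg\|_2.$$

Both $T$ and $T^*$ are weighted averages of dilations, so they commute. Hence
$$\|Tu\|_2^2\le\|u\|_2\|T^*Tu\|_2=\|u\|_2\|T^2u\|_2.$$
The sequence $\|T^kg\|_2$ is therefore log-convex, and
$$\|Tg\|_2^n\le\|g\|_2^{n-1}\|T^ng\|_2.\tag{4}$$

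By Theorem 2,
$$0\le T^ng(\xi)=\iint_{B\times B}F(\xi(b-b'))\,db\,db'\lesssim K^2I_s(B)|\xi|^{-s}.$$
Multiply by $T^ng(\xi)$ and integrate, splitting at $|\xi|=1$:
$$\|T^ng\|_2^2\lesssim K^2I_s(B)\big(\|T^ng\|_\infty+\|T^ng\|_1\big)\le K^{O(1)}I_s(B).$$
Insert this in (4). ∎

We now prove a form of the projection theorem with no scale $\delta$. It says that if a set of unit area is spread out, then in most directions almost all of it lies on short fibres.

**Proposition 7.** *There is $C=C(\kappa)\ge1$ with the following property. Let $K\ge6$, and let $\mu$ be a probability measure on $S^1$ with*
$$\mu\{\theta:|\theta\cdot e|\le r\}\le Kr^\kappa\qquad(e\in S^1,\ r>0).\tag{5}$$
*Let $E\subset\mathbb R^2$ be Borel, with $|E|=1$ and $I_s(E)\le K^{-C}$. Let $f_\theta(t)$ be the length of $E\cap\pi_\theta^{-1}(t)$, and put*
$$A_\theta=\{f_\theta\ge1/K\},\qquad E_\theta=E\cap\pi_\theta^{-1}(A_\theta).$$
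*Then $\int|E_\theta|\,d\mu(\theta)\le1/K$.*

*Proof.* By Fubini, $f_\theta(t)$ is jointly Borel, and $f_\theta$ is the density of the image of $1_E\,dz$ under $\pi_\theta$. Since $1_{A_\theta}\le Kf_\theta$, we have $|A_\theta|\le K$.

By (5) and $s\le\kappa/2$, every $e\in S^1$ satisfies
$$\int|\theta\cdot e|^{-s}d\mu(\theta)\le1+K\int_1^\infty u^{-2}du\le2K.$$
Consequently,
$$\int I_s(A_\theta)\,d\mu(\theta)\le K^2\iint_{E\times E}\int|\theta\cdot(z-z')|^{-s}\,d\mu(\theta)\,dz\,dz'\le2K^3I_s(E).\tag{6}$$

Hölder's inequality, applied on $E$ to the function $z\mapsto\mu\{\theta:z\in E_\theta\}$, gives
$$\Big(\int|E_\theta|\,d\mu\Big)^3\le\iiint|E_{\theta_1}\cap E_{\theta_2}\cap E_\theta|\,d\mu(\theta)\,d\mu(\theta_1)\,d\mu(\theta_2).\tag{7}$$
Let $H=K^{5/\kappa}$. Call a triple of directions *separated* if its three pairwise determinants have absolute value at least $1/H$. By (5), the other triples contribute at most $3KH^{-\kappa}\le K^{-3}/2$ to (7).

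Fix $\theta_1,\theta_2$. For each $\theta$ completing a separated triple, write $\theta=p(\theta_1+x\theta_2)$, where
$$p=\frac{\det(\theta,\theta_2)}{\det(\theta_1,\theta_2)},\qquad x=\frac{\det(\theta_1,\theta)}{\det(\theta,\theta_2)}.$$
Both $|p|$ and $|x|$ lie in $[1/H,H]$. Two such directions therefore satisfy $|\det(\theta,\theta')|\le H^2|x-x'|$. Restrict $\mu$ to these directions, and let $\nu$ be its image under $\theta\mapsto x$. By (5), $\nu(J)\le K(H^2|J|)^\kappa$ for every interval $J$. So $\nu$ is an $H^3$-measure, and it vanishes on $(-1/H,1/H)$.

Put $A=A_{\theta_1}$, $B=A_{\theta_2}$ and $D=p^{-1}A_\theta$, so that $|D|\le H^2$. In the coordinates $a=\pi_{\theta_1}z$ and $b=\pi_{\theta_2}z$,
$$|E_{\theta_1}\cap E_{\theta_2}\cap E_\theta|\le H\iint_{A\times B}1_D(a+xb)\,da\,db\le H^2\,W(x)^{1/2}.$$
The last step follows from Cauchy–Schwarz and Plancherel, because the image of $1_{A\times B}\,da\,db$ under $(a,b)\mapsto a+xb$ has Fourier transform $\widehat{1_A}(\xi)\widehat{1_B}(x\xi)$.

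By Cauchy–Schwarz and Lemma 6, with $H^3$ in place of $K$, the integral over these $\theta$ is at most $K^{O(1)}I_s(A_{\theta_2})^{1/(4n)}$. Integrating in $\theta_1,\theta_2$ and using Jensen's inequality and (6), we get
$$\Big(\int|E_\theta|\,d\mu\Big)^3\le\tfrac12K^{-3}+K^{O(1)}I_s(E)^{1/(4n)}.$$
This is at most $K^{-3}$ if $C$ is large enough. ∎

**Proof of Theorem 1.** We may assume that $\beta\le1$. With $C$ from Proposition 7, set
$$c_0=\frac s{64C},\qquad K=\delta^{-4\varepsilon},\qquad\rho=\delta^{(2-\alpha)/4},\qquad v=\rho^{\beta/2}.$$
Then $\rho\ge\delta$, $\ \delta^{-\varepsilon}\rho^\beta\le v$ and $K^{-C}=v^{s/2}$.

For $r<1$, the set in (5) consists of two arcs of diameter $2r$, so its measure is $O(\delta^{-\varepsilon}r^\kappa)$. Thus, for small $\delta$, we have $K\ge6$ and (5) holds.

Let $E'=|E|^{-1/2}E$, which has unit area. Since $|E|^{1/2}\le\rho^2$, non-concentration of $E$ at radius $\rho$ gives
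$$|E'\cap B(z,1/\rho)|\le v\qquad(z\in E').$$
Splitting the energy integral at the distances $v$ and $1/\rho$ yields
$$I_s(E')\lesssim v^{2-s}+v^{1-s}+\rho^s\lesssim v^s.$$
So $I_s(E')\le K^{-C}$ for small $\delta$, and Proposition 7 applies to $E'$.

Let
$$\Theta=\{\theta\in\operatorname{spt}\mu:|E'_\theta|\le\delta^\varepsilon/2\}.$$
By Markov's inequality, $1-\mu(\Theta)\le2\delta^{3\varepsilon}<\delta^\varepsilon$.

Let $\theta\in\Theta$, let $G\subset E$ satisfy $|G|\ge\delta^\varepsilon|E|$, and put $G'=|E|^{-1/2}G$. Every $\pi_\theta$-fibre of the Borel set $E'\setminus E'_\theta$ has length less than $1/K$. Hence
$$\delta^\varepsilon/2\le|G'\setminus E'_\theta|\le|\pi_\theta G'|/K.$$
Thus $|\pi_\theta G'|\ge\delta^{-3\varepsilon}/2\ge\delta^{-2\varepsilon}$. Multiplying by $|E|^{1/2}$ completes the proof. ∎

## 4. The sum-product and expansion theorems

We finish by recovering Theorems 1.2 and 1.1 of [OSW].

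**Corollary 8.** *Given $0<\kappa\le\sigma<1$, there is $\varepsilon>0$ such that the following holds for small $\delta$. Let $A\subset\mathbb R$ be Borel, with $0<|A|\le\delta^{1-\sigma}$ and $|A\cap B(a,r)|\le\delta^{-\varepsilon/2}r^\kappa|A|$ for $a\in A$, $r\ge\delta$. Let $\mu$ be a probability measure on $[0,1]$ with $\mu(B(x,r))\le\delta^{-\varepsilon/2}r^\kappa$ for $x\in\operatorname{spt}\mu$, $r>0$. Then $|A+xA|\ge\delta^{-2\varepsilon}|A|$ for some $x\in\operatorname{spt}\mu$.*

*Proof.* Transfer $\mu$ to $S^1$ by the bi-Lipschitz map $x\mapsto\theta=(1,x)/\sqrt{1+x^2}$. Apply Theorem 1 with $\alpha=2\sigma$, $\beta=\kappa$ and $G=E=A\times A$, and note that $|A+xA|\ge|\pi_\theta E|$. ∎

Write $X^{(N)}$ for the $N$-fold product set and $NX$ for the $N$-fold sumset.

**Corollary 9.** *There is $N=N(\kappa)$ such that the support $X$ of any probability $K$-measure $\nu$ satisfies*
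$$|NX^{(N)}-NX^{(N)}|\gtrsim_{\kappa,K}1.$$

*Proof.* Take an integer $N\ge\max(n,1/s)$. By non-concentration, there is $x_0\in X$ with $|x_0|\ge K^{-1/\kappa}/2$. Let $y=x_0^{N-n}x_1\cdots x_n$, where $x_1,\dots,x_n$ are independent with law $\nu$. For independent copies of $y$, the variable
$$y_1+\dots+y_N-y_{N+1}-\dots-y_{2N}$$
takes values in $NX^{(N)}-NX^{(N)}$. By Theorem 2, its characteristic function satisfies
$$|F(x_0^{N-n}\zeta)|^{2N}\lesssim_{\kappa,K}\min(1,|\zeta|^{-2}).$$
It therefore has a density bounded in terms of $\kappa$ and $K$, which gives the claim. ∎
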